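\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ques}{Question}
\newcommand{\R}{\mathbb{R}}
\newcommand{\al}{\alpha}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\les}{\lesssim}
\newcommand{\psio}{\mathring{\psi}_{\alpha}}

\title[A short construction of the 1D limiting profiles]{$C^\infty$ 1D Limiting Profiles for 3D Euler with $C^{1,1/3-}$ Velocity: A Short Analytic Construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, without computer assistance, of J.~Chen's theorem on smooth self-similar profiles for a 1D model of the swirl-free axisymmetric Euler equations with $C^\al$ vorticity. One Schauder argument produces the profiles for all $\al\in(0,\frac13]$. Integrating one identity then gives their sharp decay and their blowup rates as $\al\to\frac13$, with uniform constants and improved errors. We also prove the uniform contraction estimate for the linearized operator, using a weight built from the profile and a Hardy-type inequality.
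\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns odd solutions of the nonlocal transport equation
\begin{equation}\label{eq:1D}
\pa_t\omega+2\psi_\al\,\pa_x\omega=-(1-\al)\,\pa_x\psi_\al\,\omega,\qquad
\psi_\al(\omega)(x)\triangleq\int_0^\infty\big(|x+y|^\al-|x-y|^\al\big)\omega(y)\,dy
\end{equation}
on the real line. The stream function $\psi_\al$ is the symmetrized form of $-|x|^\al*\omega$. The equation goes back to Hou--Zhang \cite{HZ}, and in this form to Chen \cite{ChenI,ChenII}. It models swirl-free axisymmetric Euler flow with $C^\al$ vorticity along the axis of symmetry.

For such flows, Elgindi \cite{Elg} proved finite-time blowup when $\al$ is small. Blowup in the full range $\al<\frac13$ was obtained independently by Shkoller (see \cite[Section 1.1]{ChenI}), by Chen \cite{ChenI,ChenII}, and by Shao--Wei--Zhang--Zhang \cite{SWZZ}. Chen's approach starts from smooth self-similar profiles of \eqref{eq:1D} with $\al$ near $\frac13$ and lifts them to $\R^3$. It also describes the limit $\al\to\frac13$, in which the spatial blowup rate becomes infinite.

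\subsection{Motivation}
The construction of the 1D profiles in \cite{ChenI} has two stages. At $\al=\frac13$, an approximate profile is computed numerically and corrected by a fixed point argument, whose estimates are verified in interval arithmetic. For $\al<\frac13$, a second approximate profile is built from the first exact one and corrected by a second fixed point argument. Both stages need delicate weighted estimates, because the limiting velocity grows like $x\log x$.

\begin{ques}
Can the profiles, their sharp asymptotics, and the contraction estimate be obtained without any approximate profile?
\end{ques}

We show that they can.

\subsection{Self-similar profile equation}
We use the formulation of \cite{ChenI}. Suppose that $W$ is odd and
\begin{equation}\label{eq:ss}
(c_lx+2\psi_\al(W))\,\pa_xW=(c_\omega-(1-\al)\pa_x\psi_\al(W))\,W,\qquad c_\omega+\al c_l<0 .
\end{equation}
The equation is quadratic in $(W,c_l,c_\omega)$. Hence the triple
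\begin{equation}\label{eq:rescale}
(W_*,c_{l,*},c_{\omega,*})\triangleq-(c_\omega+\al c_l)^{-1}(W,c_l,c_\omega)
\end{equation}
also solves it, and $c_{\omega,*}+\al c_{l,*}=-1$. By substitution, \eqref{eq:1D} then has the blowup solution
\begin{equation}\label{eq:blowup}
\omega(x,t)=(1-t)^{c_{\omega,*}}\,W_*\big(x\,(1-t)^{-c_{l,*}}\big).
\end{equation}

\smallskip\noindent\textbf{Normalization.}
The modified stream function and the self-similar velocity are
\begin{equation}\label{eq:V}
\psio(W)(x)\triangleq\int_0^\infty\big(|x+y|^\al-|x-y|^\al-2\al xy^{\al-1}\big)W(y)\,dy,\qquad V\triangleq x+\psio(W).
\end{equation}
The kernel is $O(y^{\al-3})$ for large $y$. The normalized profile equation is
\begin{equation}\label{eq:profile}
2V\pa_xW=\big(3-\al-(1-\al)\pa_xV\big)W .
\end{equation}
If $y^{\al-1}W\in L^1(0,\infty)$, then \eqref{eq:profile} is the equation in \eqref{eq:ss} with
\begin{equation}\label{eq:c}
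c_l=2-2\pa_x\psi_\al(0),\qquad c_\omega=2+(1-\al)\pa_x\psi_\al(0),\qquad
\pa_x\psi_\al(0)=2\al\int_0^\infty y^{\al-1}W\,dy .
\end{equation}

\begin{definition}[\textbf{$\al$-profile}]
An $\al$-profile is a nonzero, odd, locally Lipschitz solution of \eqref{eq:profile} with $|W(x)|\les\min(|x|,1)$.
\end{definition}

\subsection{Main results: existence and contraction estimates}
Throughout, $\e\triangleq\frac13-\al$.

\begin{thm}[\textbf{$C^\infty$ self-similar profiles}]\label{thm:main}
For every $\al\in(0,\frac13]$ there is a $C^\infty$ $\al$-profile $W_\al$ with $\pa_xW_\al(0)=-1$ and $W_\al<0$ on $(0,\infty)$. If $\al<\frac13$, the constants \eqref{eq:c} are finite and $c_\omega+\al c_l<0$, so that \eqref{eq:rescale}--\eqref{eq:blowup} give a self-similar blowup solution of \eqref{eq:1D}.

Let $V_\al=x+\psio(W_\al)$. There is $\bar\e>0$ for which the following estimates hold, with implicit constants independent of $\al$.
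\begin{enumerate}
\item[(i)] \emph{Decay.} For $0\le\e\le\bar\e$ there is $\hat\al$ with $\hat\al-\al\in[\frac{8.9}8\e,\frac{9.1}8\e]$ such that, for all $k\ge0$,
\begin{equation}\label{eq:decay}
|\pa_x^kW_\al|\les_k\langle x\rangle^{-k-\hat\al},\qquad
|\pa_x^{k+2}V_\al|\les_k\langle x\rangle^{-k-1+\al-\hat\al}.
\end{equation}
\item[(ii)] \emph{Scaling.} For $0<\e\le\bar\e$,
\begin{equation}\label{eq:rates}
-(c_\omega+\al c_l)=8+O(\e^{1/3}),\quad
c_{l,*}=\frac8{9\e}+O(\e^{-2/3}),\quad
c_{\omega,*}=-\frac8{27\e}+O(\e^{-2/3}).
\end{equation}
\end{enumerate}
\end{thm}

The linearized operator of \cite{ChenI} acts on odd functions by
\begin{equation}\label{eq:L}
\mathcal L_\al(w)\triangleq W_\al\int_0^x\frac1{2V_\al}\Big(-(1-\al)\pa_y\psio(w)-2\psio(w)\frac{\pa_yW_\al}{W_\al}\Big)dy .
\end{equation}

\begin{thm}[\textbf{Uniform contraction estimate}]\label{thm:contract}
There are $\bar\e_1\in(0,\bar\e]$ and $\lambda\in(0,1)$ such that, for $0\le\e\le\bar\e_1$,
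\[
\|\varphi_\al\mathcal L_\al(w)\|_{L^\infty}\le\lambda\|\varphi_\al w\|_{L^\infty}
\qquad\text{whenever }\varphi_\al w\in L^\infty .
\]
The weight is even and positive, and for $x>0$ it is given by
\begin{equation}\label{eq:weight}
\varphi_\al(x)=\frac1{Z(x)}\Big(\int_x^\infty y^{\al-3}Z(y)\,dy\Big)^{1/3},\qquad Z\triangleq x\pa_xW_\al-W_\al>0 .
\end{equation}
\end{thm}

\begin{remark}[\textbf{Comparison with \cite{ChenI}}]
Theorems \ref{thm:main} and \ref{thm:contract} contain the two main theorems stated in \cite[Section 1.3]{ChenI}. There, existence is proved for $\al$ near $\frac13$, and the errors in \eqref{eq:rates} are $O(\e^{1-\kappa})$ and $O(\e^{-\kappa})$ with $\kappa\approx0.96$. We also obtain far-field cancellations (Corollary \ref{cor:far}), and contraction in a norm uniformly equivalent to the one used there (Proposition \ref{prop:weight}).

The longer statements in \cite[Section 7]{ChenI} include further estimates that we do not reprove, notably an $O(\e)$ bound on the distance to the approximate profile of that paper. We do not prove uniqueness, so we do not assert that the two constructions give the same profile.
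\end{remark}

\subsubsection{Related constructions}
Applying Schauder's theorem to a class of functions with $W/x$ monotone is the method of Huang--Qin--Wang--Wei \cite{HQWW1,HQWW2}. Hou--Qin--Sire--Wu \cite{HQSW} adapted it to 1D reductions of generalized SQG, which have the same power kernel as \eqref{eq:1D}. In particular, the representation \eqref{eq:gmu} with an increasing kernel appears in \cite[Section 2.2]{HQSW}, and we reprove it below. Huang--Li \cite{HL} proved finite-codimensional stability of the profiles in \cite{HQWW1,HQWW2}. The construction in \cite{SWZZ} is also analytic, but it concerns different, multidimensional profiles.

As Chen points out, a Schauder argument does not by itself give uniform asymptotics or a contraction estimate. Deriving these for an arbitrary monotone fixed point is the new part of this paper. From \cite{ChenI} we take the normalization, the separation of the leading part of the kernel in \eqref{eq:split}, and the integration by parts in \eqref{eq:Lphi}. Our regularity bootstrap is a short variant of the one there. Using a power of a tail integral as a weight, as in \eqref{eq:weight}, is a classical device for weighted Hardy inequalities; see Muckenhoupt \cite{Muck}.

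\subsection{Ideas of the proof}
We regard $f=-W/x$, $g=V/x$ and $h=-x^\al W$ as functions of $\log x$.

\smallskip\noindent\textbf{Existence without decay.}
The kernel in \eqref{eq:V} decays fast enough to define $g$ for every bounded $f$. If $f$ decreases, then $g$ increases, and solving \eqref{eq:profile} with this $g$ returns a decreasing $f$. The invariant set therefore needs no decay condition, and $\al=\frac13$ needs no separate treatment.

\smallskip\noindent\textbf{Asymptotics from one identity.}
With the constants \eqref{eq:abd} below, the profile equation reads $(hg^a)'=hg^{a-1}(b-\delta g)$. The Biot--Savart law gives $2\al h=g'(1+O(1/g))$ for $x\ge1$. So the right side of the equation is an exact derivative up to an integrable error. One integration yields $g'=4-\frac98\e g+O(g^{-1/3})$, which determines all the constants in Theorem \ref{thm:main}.

\smallskip\noindent\textbf{Contraction by comparison.}
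The function $q=-f'/f$ is fixed by a positive operator that has the same form as $\mathcal L_\al$, with a different convolution kernel. A change of variables reduces the comparison of the two operators to two explicit integrals, which do not involve the profile.

\subsection{Organization and notations}
Section \ref{sec:fix} constructs the profile, Section \ref{sec:far} finds its asymptotics, and Section \ref{sec:reg} completes the proof of Theorem \ref{thm:main}. Theorem \ref{thm:contract} is proved in Section \ref{sec:contract}, with the two explicit integrals estimated in Appendix \ref{app}. No result from the references is used in the proofs.

\smallskip\noindent\textbf{Notations.}
We fix $\al_0\in(0,\frac13)$ and let $\al\in[\al_0,\frac13]$. Constants in $\les$, $\asymp$ and $O(\cdot)$ depend only on $\al_0$ and on displayed subscripts. For statements about small $\e$ we take $\al_0=\frac14$. We write $\langle x\rangle=(1+x^2)^{1/2}$ and
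\begin{equation}\label{eq:abd}
a\triangleq\frac{1-\al}2\in\Big[\frac13,\frac12\Big),\qquad b\triangleq1+a,\qquad
\delta\triangleq a-\al=\frac32\e,\qquad m(s)\triangleq\min(1,e^{2s}).
\end{equation}
Primes and convolutions refer to the variable $\tau=\log x$. For $\tau\ge0$ we set $J\triangleq\min(1+\tau,\e^{-1})$, which means $1+\tau$ when $\e=0$.

\section{Fixed point problem for the $\al$-profile}\label{sec:fix}

\subsection{Kernels for nonlocal terms}
For odd $w$ and $x=e^\tau$, put $v(\tau)=-x^\al w(x)$. The substitution $y=xe^{-s}$ in \eqref{eq:V} gives
\begin{equation}\label{eq:K}
\frac{\psio(w)(x)}x=(K*v)(\tau),\qquad
K(s)\triangleq2\al-z^{1-\al}\big((1+z)^\al-|1-z|^\al\big),\quad z=e^{-s}.
\end{equation}
Let $d_n\triangleq2\binom\al{2n+1}>0$ and $\beta_n\triangleq2n+2-\al$. Then $(1+z)^\al-(1-z)^\al=\sum_{n\ge0}d_nz^{2n+1}$ on $[0,1]$. In particular $\sum_{n\ge0}d_n=2^\al$, and
\begin{equation}\label{eq:Kseries}
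K(s)=-\sum_{n\ge1}d_ne^{2ns}\quad(s\le0),\qquad
K(s)=2\al-\sum_{n\ge0}d_ne^{-\beta_ns}\quad(s\ge0).
\end{equation}
Thus $K$ is continuous, and it is smooth and monotone on each open half-line. It follows that $K$ is absolutely continuous and that, with $N\triangleq2\al\mathbf 1_{s>0}-K$,
\begin{equation}\label{eq:Kbounds}
0\le N(s)\le2e^{-5|s|/3},\qquad \int_\R|K'(s)|e^{4|s|/3}ds\les1,\qquad \int_{-\infty}^s|K'|\les m(s).
\end{equation}

\begin{lem}[\textbf{An increasing kernel}]\label{lem:G}
Let $c_\al\triangleq\al(2-\al)/3$. There is $G\in C^1(\R)$ with
\begin{equation}\label{eq:G}
(1+\al)G-G'=K,\qquad c_\al m\le G\le\tfrac12m,\qquad 2c_\al e^{-2|s|}\le G'\les m .
\end{equation}
\end{lem}

\begin{proof}
As $R\to\infty$,
\[
\int_0^Rz\big((1+z)^\al-|1-z|^\al\big)dz=\int_{1-R}^{1+R}(y-1)|y|^\al dy=\frac{2\al}{1+\al}R^{1+\al}+O(R^{\al-1}).
\]
Hence $\int_\R e^{-(1+\al)s}K(s)\,ds=0$, and we may define
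\[
G(s)\triangleq\int_s^\infty e^{(1+\al)(s-r)}K(r)\,dr=-\int_{-\infty}^se^{(1+\al)(s-r)}K(r)\,dr .
\]
This function solves the equation in \eqref{eq:G}. By \eqref{eq:Kseries},
\begin{equation}\label{eq:Gseries}
G(s)=\sum_{n\ge1}\frac{d_ne^{2ns}}{2n-1-\al}\quad(s\le0),\qquad
G(s)=\frac{2\al}{1+\al}-\sum_{n\ge0}\frac{d_ne^{-\beta_ns}}{2n+3}\quad(s\ge0).
\end{equation}
Both series for $G'$ have positive terms. Since $d_0=2\al$ and $d_1=(1-\al)c_\al$, each has first coefficient $2c_\al$. This gives the lower bounds for $G'$ and $G$. Next, $G\le G(\infty)\le\frac12$, and $e^{-2s}G$ increases on $s\le0$. So $G\le\frac12m$, and $G'=(1+\al)G-K\les m$.
\end{proof}

\subsection{Fixed point map}
We look for an odd $W$ of the form $W(x)=-xf(\log x)$ for $x>0$. Given $f$, set
\[
h(\tau)\triangleq e^{(1+\al)\tau}f(\tau),\qquad g\triangleq1+K*h .
\]
By \eqref{eq:K}, $V=xg$ and $\pa_xV=g+g'$. For positive $f$ and $g$, equation \eqref{eq:profile} on $x>0$ is therefore equivalent to
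\begin{equation}\label{eq:q}
q\triangleq-\frac{f'}f=\frac{ag'+b(g-1)}g .
\end{equation}
Integrating with $f(-\infty)=1$ leads to the map
\begin{equation}\label{eq:F}
\mathcal F(f)(\tau)\triangleq g(\tau)^{-a}\exp\Big(-b\int_{-\infty}^\tau\big(1-g(s)^{-1}\big)ds\Big).
\end{equation}
With $T\triangleq44/c_\al$, we consider it on the set
\[
\mathbb D\triangleq\big\{f\in C(\R):\ f\text{ is nonincreasing},\ \ \exp(-e^{(1+\al)\tau})\le f\le1,\ \ f(T)\le\tfrac14\big\}.
\]
The last condition excludes the unbounded solution $W=-x$, $V=x$.

\subsection{Existence of the profile}

\begin{prop}[\textbf{Existence of a fixed point}]\label{prop:fix}
The map $\mathcal F$ has a fixed point in $\mathbb D$.
\end{prop}

\begin{proof}
Let $f\in\mathbb D$ and $\mu=-df$. This is a positive measure of mass at most $1$, and $\mu([0,T])\ge e^{-1}-\frac14>\frac1{10}$. By \eqref{eq:G}, the function $s\mapsto G(\tau-s)e^{(1+\al)s}$ vanishes at $\pm\infty$ and has derivative $K(\tau-s)e^{(1+\al)s}$. Integration by parts gives
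\begin{equation}\label{eq:gmu}
g(\tau)-1=\int_\R G(\tau-s)e^{(1+\al)s}\,d\mu(s).
\end{equation}
So $g$ is increasing. The integrand is at most $\frac12e^{(1+\al)\tau}$, and for $s\in[0,T]$ it is at least $c_\al\min(1,e^{2\tau-T})$. Also $g'=K'*h$ is continuous, by \eqref{eq:Kbounds}. We obtain
\begin{equation}\label{eq:gbounds}
\frac{c_\al}{10}\min(1,e^{2\tau-T})\le g-1\le\frac12e^{(1+\al)\tau},\qquad 0\le g'\les e^{(1+\al)\tau}.
\end{equation}
Hence $\mathcal F(f)$ is decreasing, and
\[
0\le-\log\mathcal F(f)\le a(g-1)+b\int_{-\infty}^\tau(g-1)\le\frac{a+b}2e^{(1+\al)\tau}\le e^{(1+\al)\tau}.
\]
On $[T/2,T]$ we have $1-g^{-1}\ge c_\al/11$, so $\mathcal F(f)(T)\le e^{-c_\al T/22}=e^{-2}<\frac14$. Thus $\mathcal F(\mathbb D)\subset\mathbb D$.

The set $\mathbb D$ is nonempty, closed and convex in the Banach space of continuous functions with norm $\sup e^{-|\tau|}|f|$. On $\mathbb D$, convergence in this norm is the same as locally uniform convergence. By \eqref{eq:gbounds}, $|\mathcal F(f)'|\les e^{(1+\al)\tau}$, so $\mathcal F(\mathbb D)$ is precompact by the Arzel\`a--Ascoli theorem. If $f_n\to f$ in $\mathbb D$, then $\mathcal F(f_n)\to\mathcal F(f)$ pointwise by dominated convergence, and locally uniformly by equicontinuity. By Schauder's theorem, a continuous self-map of such a set with precompact image has a fixed point.
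\end{proof}

From now on $f$ is any fixed point, $W=W_\al$ is the corresponding odd function, and $V=V_\al$. Then $f\in C^1$ satisfies \eqref{eq:q}, and $0<q\les e^{(1+\al)\tau}$. With $\nu\triangleq qh$, formula \eqref{eq:gmu} and its derivative become
\begin{equation}\label{eq:gnu}
g-1=G*\nu,\qquad g'=G'*\nu .
\end{equation}
Since $h'/h=1+\al-q$, we can write \eqref{eq:q} in either of the forms
\begin{equation}\label{eq:h}
\frac{h'}h=\frac{b-ag'}g-\delta,\qquad (hg^a)'=hg^{a-1}(b-\delta g).
\end{equation}

\section{Asymptotics of the $\al$-profile}\label{sec:far}

\subsection{Estimates of nonlocal terms}
By the definition of $N$,
\begin{equation}\label{eq:split}
g(\tau)=1+2\al\int_{-\infty}^\tau h-(N*h)(\tau).
\end{equation}

\begin{lem}\label{lem:bounds}
We have $h+g'+\e g\les1$ on $\R$, and $g'\gtrsim h$ on $[0,\infty)$. For all $s,\tau\in\R$,
\begin{gather}
g(s)\les(1+|s-\tau|)\,g(\tau),\qquad h(s)\les e^{4|s-\tau|/3}h(\tau),\label{eq:ratio}\\
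|g'-2\al h|\les h/g .\label{eq:local}
\end{gather}
\end{lem}

\begin{proof}
\textbf{Bounds for $h$ and $g'$.}
By \eqref{eq:q} and \eqref{eq:gbounds}, $q\ge1-g^{-1}\gtrsim1$ on $[-1,\infty)$. Since $f$ decreases, $h(s)\ge e^{-4/3}h(\tau)$ for $s\in[\tau-1,\tau]$. By \eqref{eq:gnu} and \eqref{eq:G}, there is thus $c\gtrsim1$ with $g'\ge ch$ on $[0,\infty)$. On this half-line, \eqref{eq:h} shows that $h'<0$ wherever $h>b/(ac)$. Since $h\le1$ on $(-\infty,0]$, we conclude that $h\les1$. Then $g'=K'*h\les1$.

\smallskip\noindent\textbf{Bound for $\e g$.}
Either $\delta g<2b$ everywhere, or $\delta g(\tau_1)=2b$ at some point $\tau_1$. In the second case $h'\le-\frac\delta2h$ on $[\tau_1,\infty)$, so $\int_{\tau_1}^\infty h\les\delta^{-1}$. Now \eqref{eq:split} gives $g\le g(\tau_1)+C\delta^{-1}\les\delta^{-1}$.

\smallskip\noindent\textbf{Proof of \eqref{eq:ratio} and \eqref{eq:local}.}
The bound for $g(s)$ follows from $g\ge1$ and $0\le g'\les1$. For $s\ge\tau$, the bound for $h(s)$ holds because $f$ decreases. For $s\le\tau$, we use that $e^{\delta\tau}hg^a$ increases by \eqref{eq:h}. This gives $h(s)\le e^{\delta(\tau-s)}(g(\tau)/g(s))^ah(\tau)$, which suffices as $\delta<\frac12$.

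Finally, \eqref{eq:h} and $g'+\delta g\les1$ give $|h'|\les h/g$. Differentiating \eqref{eq:split}, we find
\[
|g'-2\al h|(\tau)=|N*h'|(\tau)\les\frac{h(\tau)}{g(\tau)}\int_\R(1+|s|)e^{-|s|/3}ds\les\frac{h(\tau)}{g(\tau)}.\qedhere
\]
\end{proof}

\subsection{Integration of the profile equation}

\begin{prop}[\textbf{Far-field asymptotics}]\label{prop:far}
For $\tau\ge0$,
\begin{equation}\label{eq:far}
g\asymp J,\qquad g'=4-\frac98\e g+O(J^{-1/3}),\qquad \frac{h'}h=-\frac98\e+O(J^{-4/3}).
\end{equation}
\end{prop}

\begin{proof}
For $\tau\ge0$, Lemma \ref{lem:bounds} gives $2\al h=g'+O(g'/g)$ and $|b-\delta g|\les1$. The second identity in \eqref{eq:h} becomes
\[
(2\al hg^a)'=(bg^{a-1}-\delta g^a)\,g'+O(g^{a-2}g').
\]
We integrate from $0$ to $\tau$. The error contributes $O(1)$, since $\int_1^\infty r^{a-2}dr\le2$, and so do the boundary terms at $0$. Dividing by $g^a$, we obtain
\begin{equation}\label{eq:key}
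2\al h=\frac ba-\frac\delta b\,g+O(g^{-a}).
\end{equation}

Lemma \ref{lem:bounds} gives $g\les J$. For the converse, consider the interval $I=\{\tau\ge0:\delta g\le b\}$, which contains $0$. On $I$ the function $hg^a$ is nondecreasing, and $h(0)\ge e^{-1}$, so $g^{-a}\le eh$. By \eqref{eq:key},
\[
2\le\frac ba-1\le2\al h+Cg^{-a}\les h\les g'\qquad\text{on }I .
\]
Hence $g\gtrsim1+\tau$ on $I$, while $g\ge b/\delta$ to the right of $I$. This proves $g\asymp J$.

We have $a=\frac13+\frac\e2$, $b=\frac43+\frac\e2$ and $\e\le J^{-1}$. So \eqref{eq:key} and \eqref{eq:local} give the formula for $g'$. Inserting it in \eqref{eq:h} gives $h'/h=\frac38\e-\frac32\e+O(J^{-4/3})$.
\end{proof}

\section{$C^\infty$-regularity and sharp decay of the profile}\label{sec:reg}

\subsection{High order estimates}

\begin{lem}\label{lem:reg}
The functions $W$ and $V$ are smooth on $\R$, and $\pa_xW(0)=-1$. For every $k\ge0$,
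\begin{equation}\label{eq:reg}
|h^{(k)}|+|g^{(k+1)}|\les_kh\quad\text{on }\R,\qquad \|W\|_{C^k[-1,1]}+\|V\|_{C^k[-1,1]}\les_k1 .
\end{equation}
\end{lem}

\begin{proof}
\textbf{Away from $x=0$.}
Suppose that $h\in C^k$ and $|h^{(j)}|\les_kh$ for $j\le k$. This is trivial for $k=0$. By \eqref{eq:Kbounds} and \eqref{eq:ratio}, the functions $g^{(j+1)}=K'*h^{(j)}$, $j\le k$, are continuous and $O_k(h)$. We differentiate $h'=h\,((b-ag')/g-\delta)$ $k$ times and use $g\ge1$ and $h\les1$. This gives $h\in C^{k+1}$ and $|h^{(k+1)}|\les_kh$, which proves the first estimate by induction.

Since $W=-x^{-\al}h$ and $\pa_x^2V=x^{-1}(g'+g'')$, we deduce
\begin{equation}\label{eq:WV}
|\pa_x^kW|\les_kx^{-k-\al}h,\qquad|\pa_x^{k+2}V|\les_kx^{-k-1}h\qquad(x>0).
\end{equation}

\smallskip\noindent\textbf{Near $x=0$.}
As $x\to0^+$, we have $W\to0$ and $\pa_xW=-(1-q)f\to-1$. So $\pa_xW(0)=-1$, and $W$ is bounded in $C^1[-3,3]$. Suppose that $W$ is bounded in $C^k[-3,3]$ for some $k\ge1$. Here and below, all bounds are uniform in $\al$.

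Let $\chi$ be a smooth even cutoff, supported in $(-3,3)$ and equal to $1$ on $[-2,2]$. Up to a bounded multiple of $x$, the function $\psio(\chi W)$ equals $-\int_\R|x-y|^\al(\chi W)(y)\,dy$. Placing $k$ derivatives on $\chi W$ and one on the kernel bounds it in $C^{k+1}[-1,1]$. For $|x|\le1$ and $y\ge2$, the kernel in \eqref{eq:V} is $\sum_{n\ge1}d_nx^{2n+1}y^{\al-2n-1}$, and each of its $x$-derivatives is $O(y^{\al-3})$. As $W$ is bounded, $\psio((1-\chi)W)$ is also bounded in $C^{k+1}[-1,1]$. Hence so is $V$.

Dividing a function $v$ with $v(0)=0$ by $x$ costs one derivative, because $v(x)/x=\int_0^1(\pa_xv)(rx)\,dr$. Thus $U\triangleq V/x$ is bounded in $C^k[-1,1]$, with $U\ge U(0)=1$, and $(U-1)/x$ is bounded in $C^{k-1}[-1,1]$. By \eqref{eq:F} and \eqref{eq:profile},
\[
\frac Wx=-U^{-a}\exp\Big(-b\int_0^x\frac{U-1}{yU}\,dy\Big),\qquad
\pa_xW=\frac{b-a\pa_xV}U\cdot\frac Wx .
\]
The first identity bounds $W/x$ in $C^k[-1,1]$, and the second then bounds $\pa_xW$ in $C^k[-1,1]$. Together with \eqref{eq:WV}, this bounds $W$ in $C^{k+1}[-3,3]$ and closes the induction.
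\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
The function $W$ is smooth and odd, solves \eqref{eq:profile}, and is negative for $x>0$. Since $f\le1$ and $h\les1$, we have $|W|\les\min(|x|,|x|^{-\al})$. So $W$ is an $\al$-profile. As $\al_0$ is arbitrary, this covers all $\al\in(0,\frac13]$.

\smallskip\noindent\textbf{Decay.}
We integrate the last formula in \eqref{eq:far}, using $h(0)\asymp1$ and $\int_0^\tau J^{-4/3}\le3+\e^{4/3}\tau$. For some constant $C_1$, this gives
\begin{equation}\label{eq:hdecay}
x^{-\frac98\e-C_1\e^{4/3}}\les h(\log x)\les x^{-\frac98\e+C_1\e^{4/3}}\qquad(x\ge1).
\end{equation}
Set $\hat\al\triangleq\al+\frac98\e-C_1\e^{4/3}$, and require $C_1\bar\e^{1/3}\le\frac1{80}$. Then $\hat\al$ lies in the stated range, and \eqref{eq:decay} follows from \eqref{eq:reg}--\eqref{eq:hdecay}.

\smallskip\noindent\textbf{Blowup.}
Let $\e>0$. By Lemma \ref{lem:bounds}, $g_\infty\triangleq\lim_{\tau\to\infty}g$ is finite. By \eqref{eq:split}, $h$ is integrable. It is also Lipschitz, so $h\to0$ as $\tau\to\infty$. Hence $g'\to0$ by \eqref{eq:local}, and $g_\infty=1+2\al\int_\R h=1-\pa_x\psi_\al(0)$. The constants \eqref{eq:c} are therefore
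\begin{equation}\label{eq:cg}
c_l=2g_\infty,\qquad c_\omega=2b-2ag_\infty,\qquad-(c_\omega+\al c_l)=2(\delta g_\infty-b).
\end{equation}
The positive function $hg^a$ tends to $0$, so its derivative is negative somewhere. By \eqref{eq:h}, this forces $\delta g_\infty>b$. Thus \eqref{eq:ss} holds, and \eqref{eq:blowup} solves \eqref{eq:1D}.

\smallskip\noindent\textbf{Scaling.}
Letting $\tau\to\infty$ in the second formula of \eqref{eq:far} gives $\e g_\infty=\frac{32}9+O(\e^{1/3})$. By \eqref{eq:cg},
\[
c_l=\frac{64}{9\e}+O(\e^{-2/3}),\qquad c_\omega=-\frac{64}{27\e}+O(\e^{-2/3}),\qquad-(c_\omega+\al c_l)=8+O(\e^{1/3}).
\]
For small $\bar\e$, \eqref{eq:rates} now follows from \eqref{eq:rescale}. \qed

\begin{cor}[\textbf{Far-field cancellations}]\label{cor:far}
For $x\ge1$ we have $V\asymp xJ$ and
\begin{gather*}
\Big|\frac{x\pa_xW}W+\frac13+\frac\e8\Big|\les J^{-4/3},\qquad
\Big|x\pa_x\Big(\frac{x\pa_xW}W\Big)\Big|\les J^{-1},\\
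\big|\pa_xV-V/x-4x^{-9\e/8}\big|+\big|x^\al W+6x^{-9\e/8}\big|\les J^{-1/3}.
\end{gather*}
\end{cor}

\begin{proof}
Since $V=xg$ and $x\pa_xW/W=h'/h-\al$, the first three estimates follow from \eqref{eq:far}, \eqref{eq:h} and \eqref{eq:reg}. By \eqref{eq:far}, $Y=4-\frac98\e g$ satisfies $Y'=-\frac98\e Y+O(\e J^{-1/3})$ and $Y(0)=4+O(\e)$. Thus $Y=4e^{-9\e\tau/8}+O(\e J^{2/3})$. The last estimate follows from this, \eqref{eq:far} and \eqref{eq:local}, because $\e J\le1$.
\end{proof}

\section{Contraction estimates around the $\al$-profile}\label{sec:contract}

Write $w=W\phi$, with $\phi$ a function of $\tau$. By \eqref{eq:K}, $\psio(w)=x\gamma$ with $\gamma\triangleq K*(h\phi)$. Using $x\pa_xW/W=1-q$ and \eqref{eq:q}, the integrand of \eqref{eq:L} becomes
\[
-\frac{a\gamma'+(b-q)\gamma}g\,d\tau=-\Big(a\Big(\frac\gamma g\Big)'+\frac{b\gamma}{g^2}\Big)d\tau .
\]
Therefore
\begin{equation}\label{eq:Lphi}
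-\frac{\mathcal L_\al(w)}W=\frac{a\gamma}g+b\int_{-\infty}^\tau\frac\gamma{g^2}.
\end{equation}
To justify the integration, note that $|\gamma(\tau)|+\int_{-\infty}^\tau|\gamma'|\les(m*|h\phi|)(\tau)$ by \eqref{eq:Kbounds}. For every $\phi$ used below, the right side is finite and is $O(e^\tau)$ as $\tau\to-\infty$.

\subsection{A Hardy-type inequality}
Since $0<\nu\les\min(1,e^{2(1+\al)\tau})$, we may define
\[
F(\tau)\triangleq\int_\tau^\infty e^{-2s}\nu(s)\,ds,\qquad\theta\triangleq F^{-1/3}.
\]
The function $\theta$ increases, and $\int_\R e^{-2s}\theta\nu=\frac32F(-\infty)^{2/3}\les1$. In particular $m*(\theta\nu)\les e^{2\tau}$.

Let $A,B\ge0$ be continuous kernels with $A+B\les\min(e^{2s},1+|s|)$. Put
\begin{equation}\label{eq:Xi}
\Xi(r)\triangleq\sup_s\,e^{-2s}\big(r^{-1/3}A(s)-B(s)\big),\qquad\mathcal H(A,B)\triangleq\int_0^\infty\Xi(r)\,dr,
\end{equation}
where the supremum is over $s\le0$ if $r<1$, and over $s\ge0$ if $r>1$. Letting $s\to\infty$ shows that $\Xi\ge0$ on $(1,\infty)$. The number $\mathcal H(A,B)$ does not involve the profile.

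\begin{lem}\label{lem:hardy}
If $\mathcal H(A,B)\le0$, then $A*(\theta\nu)\le\theta\cdot(B*\nu)$ on $\R$.
\end{lem}

\begin{proof}
Fix $\tau$, and change variables from $s$ to $r=F(\tau-s)/F(\tau)$. This map is increasing, sends $0$ to $1$, and has range $(0,r_*)$ for some $r_*>1$. Moreover, $\theta(\tau-s)=r^{-1/3}\theta(\tau)$ and $\nu(\tau-s)\,ds=e^{2\tau}F(\tau)e^{-2s}dr$. Hence
\[
\frac{A*(\theta\nu)-\theta\cdot(B*\nu)}{e^{2\tau}F\theta}(\tau)
=\int_0^{r_*}e^{-2s}\big(r^{-1/3}A(s)-B(s)\big)dr\le\int_0^{r_*}\Xi\le\mathcal H(A,B).\qedhere
\]
\end{proof}

Let $Q(s)\triangleq\int_{-\infty}^sK$. The next lemma concerns only the explicit kernels and is proved in Appendix \ref{app}.

\begin{lem}\label{lem:kernels}
There are $\lambda\in(0,1)$ and $\bar\e_1\in(0,\bar\e]$ such that, for $0\le\e\le\bar\e_1$,
\[
\mathcal H\Big(|K|,\ \lambda\big(G'+\tfrac b{6a}G\big)\Big)<0,\qquad\mathcal H\big(|Q|,\ \tfrac56\lambda G\big)<0 .
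\]
\end{lem}

\subsection{Proof of Theorem \ref{thm:contract}}
We have $Z=q|W|>0$, and the weight \eqref{eq:weight} equals $(|W|q\theta)^{-1}$. So we may assume $|\phi|\le q\theta$, that is, $|h\phi|\le\theta\nu$. Let $\Gamma(\tau)\triangleq\int_{-\infty}^\tau\gamma=Q*(h\phi)$. Lemmas \ref{lem:hardy} and \ref{lem:kernels}, together with \eqref{eq:gnu}, give
\[
a|\gamma|\le\lambda\theta\Big(ag'+\frac b6(g-1)\Big),\qquad|\Gamma|\le\frac56\lambda\theta\,(g-1).
\]
We integrate by parts and use that $\theta$ and $g$ increase:
\[
\Big|\int_{-\infty}^\tau\frac\gamma{g^2}\Big|
=\Big|\frac\Gamma{g^2}+\int_{-\infty}^\tau\frac{2\Gamma g'}{g^3}\Big|
\le\frac56\lambda\theta\Big(\frac{g-1}{g^2}+\int_1^g\frac{2(r-1)}{r^3}dr\Big)
=\frac56\lambda\theta\,\frac{g-1}g .
\]
Inserting these bounds in \eqref{eq:Lphi} and recalling \eqref{eq:q}, we conclude that
\[
\Big|\frac{\mathcal L_\al(w)}W\Big|\le\lambda\theta\,\frac{ag'+b(g-1)}g=\lambda q\theta .
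\]
This is the claimed estimate. \qed

\subsection{Weights that follow the decay of the profile}
This subsection is not needed for the main theorems. The weight in \cite[Section 7]{ChenI} has the size \eqref{eq:size} below, with $\kappa\approx0.96$ and $\sigma/\e$ tending to a small positive constant. We show that contraction also holds for a weight of that size.

\begin{prop}\label{prop:weight}
Fix $\kappa\in[\frac9{10},1]$ and $c_0\in(0,1)$. For small $\e>0$ and $\sigma\in[c_0\e,\e]$, the estimate of Theorem \ref{thm:contract} holds with a constant $\tilde\lambda<1$ and a weight $\tilde\varphi_\al$ satisfying
\begin{equation}\label{eq:size}
\tilde\varphi_\al\asymp x^{-6/5}\quad(0<x\le1),\qquad\tilde\varphi_\al\asymp|W|^{-1}J^{-\kappa}x^{-\sigma}\quad(x\ge1).
\end{equation}
Here $\tilde\lambda$ and the implicit constants depend only on $\kappa$ and $c_0$.
\end{prop}

\begin{proof}
For $\Phi>0$, let $\mathcal T\Phi$ be the pointwise supremum of $|\mathcal L_\al(W\phi)/W|$ over all $\phi$ with $|\phi|\le\Phi$. The map $\mathcal T$ is monotone and sublinear. We have shown that $\mathcal T\Phi_1\le\lambda\Phi_1$ for $\Phi_1=q\theta$. For a large $L$ to be chosen, define
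\[
\Phi_2\triangleq g^\kappa e^{\tau/5}\quad(\tau\le0),\qquad\Phi_2\triangleq g^\kappa e^{\sigma\tau+2\min(\e\tau,L)}\quad(\tau\ge0).
\]

\smallskip\noindent\textbf{Estimates for large $|\tau|$.}
By \eqref{eq:Lphi}, \eqref{eq:Kbounds} and \eqref{eq:ratio},
\[
\mathcal T\Phi_2\le\frac{aM}g+b\int_{-\infty}^\tau\frac M{g^2},\qquad
M\triangleq|K|*(h\Phi_2)\le2\al\int_{-\infty}^\tau h\Phi_2+Ch\Phi_2 ,
\]
with $C$ independent of $L$. For $\tau\le0$ this gives $\mathcal T\Phi_2\les e^\tau\Phi_2$.

For $\tau\ge0$ we bound $M$ in two ways. The first uses $2\al h\le g'(1+C/g)$ and the monotonicity of $g^{-\kappa}\Phi_2$. The second uses $h\les e^{-\e\tau}$, from \eqref{eq:hdecay}, and the monotonicity of $e^{-\sigma\tau}\Phi_2$. They give
\[
M\le\Big(\frac g{1+\kappa}+C\Big)\Phi_2,\qquad M\les(1+\tau)e^{-\sigma\tau}\Phi_2 .
\]
By the first bound and \eqref{eq:far}, we can fix $\tau_1$ so that, for small $\e$ and $\tau\ge\tau_1$, we have $M\le\frac35g\Phi_2$ and $\kappa g'+2\e g\ge3$. On $(\tau_1,L/\e)$ it follows that $g\Phi_2'\ge3\Phi_2$, and so $bM/g^2\le\frac3{10}\Phi_2'$. For $\tau>L/\e$ and a large fixed $L$, the second bound and $g\asymp\e^{-1}$ give
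\[
bM/g^2\le C\e^2\tau e^{-c_0\e\tau}\Phi_2\le\tfrac3{10}\sigma\Phi_2\le\tfrac3{10}\Phi_2' .
\]
Hence $\mathcal T\Phi_2\le\frac35\Phi_2+C$ for $\tau\ge\tau_1$. Since $\Phi_2\gtrsim J^\kappa$ there, we can fix $\tau_2$ so that $\mathcal T\Phi_2\le\frac34\Phi_2$ for $|\tau|\ge\tau_2$ and all small $\e$.

\smallskip\noindent\textbf{Combining the weights.}
On $[-\tau_2,\tau_2]$ we have $\Phi_1\asymp\Phi_2\asymp1$ and $\mathcal T\Phi_2\les1$. Let $\tilde\lambda=\max(\frac34,\frac{1+\lambda}2)$. For a small fixed $\eta>0$, the function $\Phi_3=\Phi_1+\eta\Phi_2$ then satisfies $\mathcal T\Phi_3\le\tilde\lambda\Phi_3$ on $\R$. Fix $\Lambda$ with $\Phi_3\le\Lambda\Phi_2$ on $[-\tau_2,\tau_2]$, and set $\Phi=\min(\Phi_3,\Lambda\Phi_2)$. By monotonicity, $\mathcal T\Phi\le\tilde\lambda\Phi$ on $\R$. Since $\Phi\asymp\Phi_2$, we may take $\tilde\varphi_\al=(|W|\Phi)^{-1}$.
\end{proof}

\appendix

\section{Basic estimates for the kernels}\label{app}

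We prove Lemma \ref{lem:kernels}. Write $(A_1,B_1)=(|K|,G'+\frac b{6a}G)$ and $(A_2,B_2)=(|Q|,\frac56G)$. Let $\Xi_i$ be the function \eqref{eq:Xi} for the pair $(A_i,\lambda B_i)$, and put $\rho=r^{-1/3}$.

\subsection{Reduction to $\al=\frac13$ and $\lambda=1$}
The $d_n$ are positive and continuous in $\al$, with sum $2^\al$. So the sequence $(d_n)$ depends continuously on $\al$ in $\ell^1$. By \eqref{eq:Kseries} and \eqref{eq:Gseries}, $e^{-2s}A_i$ and $e^{-2s}B_i$ then depend continuously on $\al$ in $L^\infty(\R)$. Hence $\Xi_i(r)$ is continuous in $(\al,\lambda)$ for each $r$.

For $(\al,\lambda)$ near $(\frac13,1)$, we have $|\Xi_i|\les r^{-1/3}$ on $(0,1)$. On $(1,\infty)$ we have $0\le\Xi_i\les\exp(-cr^{1/3})$, because $A_i\les1+s$ and $B_i\gtrsim1$ for $s\ge0$. By dominated convergence, it suffices to prove the two strict inequalities at $\al=\frac13$, $\lambda=1$.

At these values $d_0=\frac23$, $d_1=\frac{10}{81}$, and $-K(0)=2^{1/3}-\frac23<\frac35$. By \eqref{eq:Kseries} and \eqref{eq:G},
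\begin{equation}\label{eq:third}
K=\tfrac43G-G',\qquad-K\le\tfrac35m,\qquad\tfrac5{27}m\le G\le\tfrac12,\qquad G'\ge\tfrac{10}{27}e^{-2|s|}.
\end{equation}
We will also use $\int_0^1\rho\,dr=\frac32$.

\subsection{The first pair}
Here $B_1=G'+\frac23G=2G-K$. Wherever $K\le0$,
\[
\rho A_1-B_1=(\rho-1)|K|-2G .
\]
This applies for all $s\le0$. So $\Xi_1\le\frac35(\rho-1)-\frac{10}{27}$ on $(0,1)$, and $\int_0^1\Xi_1\le-\frac{19}{270}$.

Now let $r>1$ and $s\ge0$. Where $K\le0$, the displayed expression is negative. Where $K>0$,
\[
\rho A_1-B_1=\tfrac23(2\rho-1)G-(1+\rho)G' .
\]
This is negative if $\rho\le\frac12$, and at most $\frac13(2\rho-1)-\frac59e^{-2s}$ otherwise. Maximizing a quadratic in $e^{-2s}$ gives $\Xi_1\le\frac1{20}(2\rho-1)_+^2$. Since $\int_1^8(2r^{-1/3}-1)^2dr=1$, we obtain
\[
\mathcal H(A_1,B_1)\le-\tfrac{19}{270}+\tfrac1{20}<0 .
\]

\subsection{The second pair}
Integrating the binomial series over $[0,1]$ gives
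\[
S\triangleq\sum_{n\ge1}\frac{d_n}{2n+2}=\frac32\,2^{1/3}-\frac{11}6\in(0.0565,\,0.0566).
\]

\smallskip\noindent\textbf{Estimate for $r<1$.}
Let $p_n=\frac{5n}{6n-4}$. For $s\le0$, the series \eqref{eq:Kseries} and \eqref{eq:Gseries} give
\[
e^{-2s}(\rho A_2-B_2)=\sum_{n\ge1}\frac{d_n}{2n}(\rho-p_n)e^{2(n-1)s}
\le\frac5{81}\Big(\rho-\frac52\Big)+\sum_{n\ge2}\frac{d_n}{2n}(\rho-p_n)_+ .
\]
We have $\int_0^\infty(\rho-p)_+dr=\frac1{2p^2}$. Also $\frac1{4np_n^2}=\frac{(3n-2)^2}{25n^3}\le\frac{18}{25(2n+2)}$, since $(n+1)(3n-2)^2\le9n^3$. Therefore
\begin{equation}\label{eq:forward}
\int_0^1\Xi_2\le-\frac5{81}+\frac{18}{25}\Big(S-\frac5{162}\Big)<-0.043 .
\end{equation}

\smallskip\noindent\textbf{Estimate for $r>1$.}
Let $s_0=\frac97$. We claim that
\begin{equation}\label{eq:Q}
|Q(s)|\le\Big(\frac56+\frac43(s-s_0)_+\Big)G(s)\qquad(s\ge0).
\end{equation}
Integrating the identity in \eqref{eq:third} gives $Q/G=\frac43G^{-1}\int_{-\infty}^sG-1$. Since $G'>0$, this implies $(Q/G)'\le\frac43$. By \eqref{eq:third} we also have $G'\le(\frac43+\frac{81}{25})G\le5G$, so $Q/G\ge\frac4{15}-1>-\frac56$.

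To prove \eqref{eq:Q}, it remains to show that $Q-\frac56G\le0$ on $[0,s_0]$. For $s\ge0$, the series give
\[
Q-\frac56G=\frac23s-\frac{49}{60}+\frac{79}{135}e^{-5s/3}
-\sum_{n\ge1}d_n\Big(\frac1{2n}+\frac{1-e^{-\beta_ns}}{\beta_n}-\frac{5e^{-\beta_ns}}{6(2n+3)}\Big),
\]
where $\beta_n=2n+\frac53$. This function is convex, and it is negative at $0$ because $Q(0)<0$. For $n\ge1$ we have $e^{-\beta_ns_0}\le(6\beta_n+2)^{-1}$. So at $s_0$ the bracket is at least $\frac1{2n}+\beta_n^{-1}(1-2e^{-\beta_ns_0})\ge\frac2{2n+2}$, and
\[
\Big(Q-\frac56G\Big)(s_0)\le\frac{17}{420}+\frac{79}{135}e^{-15/7}-2S<0.041+0.069-0.113<0 .
\]
This proves \eqref{eq:Q}.

Let $u=r^{1/3}>1$. By \eqref{eq:Q} and $G\le\frac12$, for $s\ge0$,
\[
\rho A_2-B_2\le\frac2{3u}\Big(s-s_0-\frac58(u-1)\Big)_+ .
\]
Since $\sup_se^{-2s}(s-y)=\frac12e^{-1-2y}$ and $dr=3u^2du$, we get
\[
\int_1^\infty\Xi_2\,dr\le e^{-1-2s_0}\int_1^\infty ue^{-\frac54(u-1)}du=\frac{36}{25}e^{-25/7}<0.041 .
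\]
Together with \eqref{eq:forward}, this gives $\mathcal H(A_2,B_2)<0$ and proves Lemma \ref{lem:kernels}. \qed

\end{document}
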